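# Exact Inversion and Linear Response of Bekki-Nozaki Amplitude Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the problem of recovering the one-dimensional complex Ginzburg-Landau equation (CGLE) from its Bekki-Nozaki holes. Two holes of different velocities fix all eight constants of the dimensional equation without any calibration, and one hole cannot. The linearized equation around a hole of any velocity is reduced to a single real equation. With it we show, for arbitrary unequal dispersion coefficients, that the holes are locally unique, and we obtain the core-instability threshold of moving holes. We also find an explicit law for their acceleration under a quintic term, which extends the determination of coefficients beyond cubic order.

---

An amplitude equation predicts the outcome of an experiment only once its coefficients are known. For the CGLE [1], they can be estimated by regression on space-time records [2]. Burguete, Chaté, Daviaud, and Mukolobwiez [3] took another route. They identified the localized defects of hydrothermal waves with the traveling holes of Bekki and Nozaki [4], and deduced the two dispersion coefficients from the crossing of two curves in parameter space. The carrier wavenumber and the basic scales had to come from other parts of the data, and the uniqueness of the crossing was not established. Identifications of this kind have since been questioned, because other structures can look similar [5].

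The theory on which the method rests is also incomplete. Counting arguments do not predict a continuous family of holes [6], and higher-order terms, always present in experiments, generically destroy it. This has been shown analytically near integrable limits [7,8]. For general coefficients, Popp, Stiller, Aranson, and Kramer [9] computed the resulting acceleration numerically. They also derived the core-instability line of the *standing* hole analytically, assuming a stationary bifurcation. The stability of moving holes has been studied numerically [10] and near the Schrödinger limit [11], and rigorous spectral results are perturbative [12]. We know of no explicit results on these questions for moving holes at general coefficients.

In this Letter, we obtain four results.

(i) The map from hole data to coefficients has a unique, explicit inverse. One moving hole suffices if the scales are known. Otherwise two are necessary and sufficient.

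(ii) In a velocity range outside which the wings of the hole are unstable, every coherent structure close to a Bekki-Nozaki hole is itself one.

(iii) In that range, the core threshold is the zero of an explicit quantity $\Delta$. Along the part of the family with stable wings, $\Delta>0$ implies instability.

(iv) A small quintic term destroys the moving holes of that range unless one explicit real combination of its coefficients vanishes. The acceleration of a hole measures this combination.

We write the scaled equation as

$$\partial_tA=A+(1+i\alpha)\partial_{xx}A-(1+i\beta)|A|^2A+d|A|^4A, \tag{1}$$

with $\alpha\ne\beta$, and $d=0$ until further notice. Define $\delta\neq0$ and $N>0$ by

$$(1+i\alpha)\gamma=N(1+i\beta),\qquad \gamma=(1-i\delta)(2-i\delta).$$

They are unique, because $\arg\gamma$ decreases from $\pi$ to $-\pi$ as $\delta$ runs over the real line. Conversely,

$$\alpha=\frac{N-2+\delta^2}{3\delta},\qquad \beta=\alpha-\frac{3\delta(1+\alpha^2)}{N}. \tag{2}$$

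We label the holes by a real number $r$. With $\xi=x-vt$ and $s=\kappa\xi$, we set

$$\begin{gathered}
E=N+\delta^2=2+3\alpha\delta,\quad F=E+4,\quad a=6\delta^2,\quad y=2r/\delta,\quad Z=1+r^2+y^2,\\
T=\tanh s,\quad S=1-T^2,\quad X=T+r,\quad W=X+iy,\quad I=|W|^2 .
\end{gathered}$$

The family of Ref. [4] then reads

$$A=b\,W\exp[i(K\xi+\delta\ln\cosh s-\Omega t)], \tag{3}$$

$$\kappa^{-2}=E+\frac{NFr^2}{\delta^2},\quad b=\kappa\sqrt N,\quad K=-\frac{N\kappa r}{\delta},\quad v=-6(1+\alpha^2)\kappa r. \tag{4}$$

Its wings have wavenumbers $q_{\rm R,L}=K\pm\delta\kappa$ and squared amplitudes $A_{\rm R,L}^2=b^2(Z\pm2r)=1-q_{\rm R,L}^2$. Its frequency is $\Omega=\beta-(\alpha-\beta)q_{\rm L}q_{\rm R}$. Since $\partial_r(\kappa r)=\kappa^3E>0$, the velocity is strictly monotonic in $r$.

To verify (3), replace $W$ by an unknown $B(s,t)$. With primes denoting $\partial_s$, Eq. (1) becomes

$$\frac{\partial_tB}{(1+i\alpha)\kappa^2}=B''+2[T-(1-i\delta)W]B'+2(1-i\delta)SB+\gamma(I-|B|^2)B+\tilde d\,|B|^4B, \tag{5}$$

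where $\tilde d=db^4/[(1+i\alpha)\kappa^2]$. Indeed, the coefficient of $B'$ is $2i(K/\kappa+\delta T)-6r(1-i\alpha)=-6r+2i(\delta X-y)$. The linear coefficient of $B$ is a quadratic in $T$ beginning with $-(\delta^2+i\delta)T^2+2r\gamma T$, as does $\gamma I+2(1-i\delta)S$. The two agree at $T=1$ because the right wing is a plane wave. For $d=0$, $B=W$ solves (5), since $W'=S$ and $S'=-2TS$.

We first take the scales as known and use the three observables of Ref. [3]: $q_{\rm L}$, $q_{\rm R}$, and $|A|_{\min}$. The modulus has a dip when $|r|<1$, and then $|A|_{\min}=b|y|$. Hence $p_{\rm R,L}\equiv(A_{\rm R,L}^2-|A|_{\min}^2)^{1/2}=b(1\pm r)$. For $r\neq0$, Eq. (4) gives

$$N=\frac{(q_{\rm L}+q_{\rm R})^2}{|A|_{\min}^2},\qquad \delta=\frac{(q_{\rm R}-q_{\rm L})\sqrt N}{p_{\rm L}+p_{\rm R}},\qquad r=\frac{p_{\rm R}-p_{\rm L}}{p_{\rm R}+p_{\rm L}}. \tag{6}$$

Equations (6) and (2) replace the graphical construction and prove that its outcome is unique.

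As an illustration, take $q_{\rm L}=0.13$ and $q_{\rm R}=-0.32$ from Ref. [3], whose text does not quote $|A|_{\min}$. The trial values $0.09$ and $0.10$ give $(\alpha,\beta)=(-1.83,-0.39)$ and $(-1.36,-0.31)$. The published estimate is $(-1.5\pm0.5,\,-0.4\pm0.05)$, and the formulas account for the much greater uncertainty on $\alpha$.

Conversely, take any triple with $q_{\rm L}\neq\pm q_{\rm R}$ and $0<|A|_{\min}^2<1-\max(q_{\rm L}^2,q_{\rm R}^2)$. Define $N,\delta,r$ by (6), and set $b=(p_{\rm L}+p_{\rm R})/2$, $\kappa=b/\sqrt N$, $K=(q_{\rm L}+q_{\rm R})/2$. The difference and the sum of the two relations $p^2+|A|_{\min}^2+q^2=1$ reproduce the formulas for $K$ and $\kappa$ in (4). Thus *every* such triple belongs to a Bekki-Nozaki hole, and a successful fit of these three numbers is not by itself evidence for one. A test requires a further quantity, such as the width, which must satisfy

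$$2\kappa\,|p_{\rm R}-p_{\rm L}|=|q_{\rm R}-q_{\rm L}|\,|A|_{\min}. \tag{7}$$

This relation has no adjustable parameter. It is unaffected by the units and by the choice of carrier wavenumber.

We now remove the calibration. The recorded complex signal is

$$U=U_0\,A\big((x-v_{\rm g}t)/\ell,\;t/\tau\big)\,e^{i(k_0x-\omega_0t)},$$

with eight unknowns $U_0,\ell,\tau,v_{\rm g},k_0,\omega_0,\alpha,\beta$. The profile $|U|$ of a hole yields $\hat\kappa=\kappa/\ell$, $\hat b=U_0b$, and $r$. Its laboratory wavenumbers yield $\delta=(k_{\rm R}-k_{\rm L})/(2\hat\kappa)$, which must be the same for all holes. By (4), the mean wavenumber and the laboratory velocity $V$ are affine functions of the measured product $\hat\kappa r$:

$$\frac{k_{\rm L}+k_{\rm R}}2=k_0-\frac N\delta\,\hat\kappa r,\qquad V=v_{\rm g}-6(1+\alpha^2)\frac{\ell^2}{\tau}\,\hat\kappa r. \tag{8}$$

Two holes of different velocities have different $\hat\kappa r$, so they determine both lines. The first line gives $k_0$ and $N$, hence $\alpha$ and $\beta$ by (2). Equation (4) then gives $\ell=\kappa/\hat\kappa$ and $U_0=\hat b/b$. These five constants need only instantaneous profiles. The second line gives $v_{\rm g}$ and $\tau$. Finally, $\omega_0$ follows from the frequency of one wing,

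$$\omega_{\rm R}=\omega_0+v_{\rm g}(k_{\rm R}-k_0)+[\beta+(\alpha-\beta)q_{\rm R}^2]/\tau .$$

With a single hole, one may choose $N>0$ and $\tau>0$ arbitrarily. The same relations then define constants that reproduce exactly the same field $U(x,t)$, an ambiguity that reflects the known similarity transformation of the CGLE [1]. One uncalibrated hole therefore fixes $\delta$ but not $(\alpha,\beta)$. This proves (i).

The other results concern the linearization of (5) at $B=W$:

$$Lw=w''+2[T-(1-i\delta)W]w'+2(1-i\delta)Sw-2\gamma Wm,$$

where $w=u+i\phi$ and $m={\rm Re}(\bar Ww)=Xu+y\phi$. Phase and translation invariance provide two solutions of $Lw=0$, namely $e_1=iW$ and $e_2=S+i\delta TW$. A real growth rate $(1+\alpha^2)\kappa^2\Lambda$ corresponds to $Lw=\Lambda(1-i\alpha)w$.

In the wings ($T=\pm1$), modes $e^{\nu s}$ obey

$$P^2+Q^2-2I[(2-\delta^2)P-3\delta Q]=0, \tag{9}$$

with $P=\nu^2-6r\nu-\Lambda$ and $Q=2(\delta X-y)\nu+\alpha\Lambda$. At $\Lambda=0$ this factors as

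$$\nu\,(\nu+2T)\,[\nu^2-(2T+12r)\nu+aI]=0. \tag{10}$$

For small $\Lambda$, the zero root moves to $\nu\simeq-TN\Lambda/a$.

If $|r|>1/6$, one wing thus has four outward-decaying modes for small $\Lambda>0$. It has only two for large $\Lambda$, where $\nu^2\simeq\Lambda(1\pm i\alpha)$. A root must cross the imaginary axis at some $\Lambda>0$, so this wing is linearly unstable. From now on we take $|r|<1/6$. Up to the marginal value $1/6$, this includes every hole with stable wings.

Reduction of order by the two symmetry modes was used for the standing hole in Ref. [9]. At arbitrary velocity, it takes a simple form in the variables

$$h=u'+2m,\qquad J=X\phi'-yu'-S\phi-(\delta X+2y)m .$$

For $f=Lw$, the definition of $L$ gives

$$\begin{aligned}
{\rm Re}f&=u''-6ru'-2(\delta X-y)\phi'+2S(u+\delta\phi)-2[(2-\delta^2)X+6r]m,\\
{\rm Im}(\bar Wf)&=X\phi''-yu''+2T(X\phi'-yu')-2I(\phi'-\delta u')+2S(X\phi-yu-\delta m)+6\delta Im .
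\end{aligned}$$

Differentiating $h$ and $J$ and using $\delta y=2r$, one finds term by term

$$h'=(2T+12r)h+2\delta J+{\rm Re}f,\qquad J'=-3\delta Ih+{\rm Im}(\bar Wf). \tag{11}$$

Eliminating $J$ leaves the single real equation $Mh=G[f]$, with

$$Mh=h''-[(2T+12r)h]'+aIh,\qquad G[f]=({\rm Re}f)'+2\delta\,{\rm Im}(\bar Wf).$$

The adjoint equation is

$$\chi''+(2T+12r)\chi'+aI\chi=0. \tag{12}$$

Since $|r|<1/6$, all its solutions decay exponentially at both ends. We write $\langle g\rangle_\chi=\int\chi g\,ds$, and call a function *tempered* if it grows, with its derivatives, more slowly than any exponential. Then $\langle Mg\rangle_\chi=0$ for every tempered $g$.

For tempered $f$, the equation $Lw=f$ has tempered solutions $w^\pm$ on the half-lines $\pm s\ge0$. By (10), they are unique up to $e_1$ and $e_2$. Equations (11) and (12) imply $[\chi(2\delta J+{\rm Re}f)-\chi'h]'=\chi G[f]$. Integrating,

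$$\langle G[f]\rangle_\chi=\chi'(0)\,[\![h]\!]-2\delta\chi(0)\,[\![J]\!], \tag{13}$$

where $[\![\cdot]\!]$ is the value at $s=0$ for $w^+$ minus that for $w^-$.

Both $h$ and $J$ vanish on $e_1$ and $e_2$. They are independent functions of $(u,\phi,u',\phi')$ wherever $X\neq0$, and hence everywhere, since (11) is closed for $f=0$. The two integrals (13) are therefore linear coordinates for the mismatch between $w^+$ and $w^-$, modulo symmetries.

These integrals can be evaluated without solving (12). One has

$$\begin{aligned}MT^n={}&n(n-1)T^{n-2}-12rnT^{n-1}+[a(Z-1)-2n^2-2n-2]T^n\\&+2r(6n+a)T^{n+1}+[(n+1)(n+2)+a]T^{n+2}.\end{aligned} \tag{14}$$

All moments $\langle T^n\rangle_\chi$ thus follow from $\langle1\rangle_\chi$ and $\langle T\rangle_\chi$. Moreover, $M1=aI-2S$ and $I=Z+2rT-S$. If $\langle S\rangle_\chi=\langle T\rangle_\chi=0$, then all moments vanish, and $\chi=0$ by the Weierstrass approximation theorem. There is consequently a unique basis $\chi_0,\chi_*$ of solutions of (12) with

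$$\langle S\rangle_0=1,\quad\langle T\rangle_0=0;\qquad\langle S\rangle_*=0,\quad\langle T\rangle_*=1 .$$

Brackets without a subscript will refer to $\chi_*$. In particular, $\langle I\rangle=0$ and $\langle1\rangle=-2r/Z$.

Let $\Gamma[w]=G[(1-i\alpha)w]$. Substitution gives

$$\Gamma[e_1]=\frac{M1+ES}{3\delta},\qquad\Gamma[e_2]=\frac{MT-FrS}{3}. \tag{15}$$

Changes of frequency and of velocity both reduce to the same function $S$, so they can compensate each other. This is the degeneracy that escapes the counting arguments.

We can now prove (ii). Consider uniformly moving solutions with plane-wave wings, whose velocity and frequency are close to those of a given hole, and whose orbit $(A,\partial_\xi A)$ stays close to that of the hole up to a phase. Modulo the phase, they are orbits of a three-dimensional flow.

By (10), the wings are hyperbolic fixed points of this flow. The left one has a one-dimensional unstable manifold and the right one a one-dimensional stable manifold. The gap between these curves in a transverse section is a smooth two-component function of $(v,\Omega,d)$. Its zeros are the solutions sought, and its derivatives are the mismatches (13).

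Denote by $g_0,g_*$ the components of the gap associated with $\chi_0,\chi_*$. A change of $\Omega$ produces a forcing proportional to $(1-i\alpha)e_1$, so (15) gives

$$\partial_\Omega g_0\neq0,\qquad\partial_\Omega g_*=0. \tag{16}$$

For $d=0$, the zeros of $g_0$ therefore form a single curve $\Omega(v)$. It contains the Bekki-Nozaki family, which is parametrized by $v$, and so coincides with it. This proves (ii).

We turn to stability. Differentiating the profile (3) with respect to $r$ at fixed $\xi$ gives the mode

$$e_3=1+\frac{2i}\delta-\frac{b^2}{\delta^2}\big[\delta E\,se_1+Fr(W+se_2)\big].$$

Differentiating the profile equation gives $Le_3=(1-i\alpha)e_*$. Here $e_*$ equals $6\kappa^2Ee_2$ plus a real multiple of $e_1$ that vanishes at $r=0$.

Set $\rho=\langle sS\rangle$. We use (15) together with the rules

$$\Gamma[sw]=s\Gamma[w]+{\rm Re}[(1-i\alpha)w],\qquad\langle sMg\rangle=\langle(2T+12r)g-2g'\rangle .$$

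They yield

$$\begin{aligned}
\langle\Gamma[W]\rangle&=0,&\langle\Gamma[1+2i/\delta]\rangle&=4-2\alpha\delta(2/Z-1),\\
\langle\Gamma[se_1]\rangle&=\frac{E(1+\rho)-2Fr^2/Z}{3\delta},\quad&\langle\Gamma[se_2]\rangle&=\frac{Fr(1-\rho)-2Er/Z}{3}.
\end{aligned}$$

Hence $\langle\Gamma[e_3]\rangle=-\Delta$, where

$$\Delta=\frac{b^2}{3\delta^2}\Big[E^2(1+\rho)+F^2r^2(1-\rho)-\frac{4EFr^2}Z\Big]-4+2\alpha\delta\Big(\frac2Z-1\Big). \tag{17}$$

The only non-elementary ingredient is $\rho(\delta,r)$. Expanding $s={\rm artanh}\,T$ gives, by dominated convergence,

$$\rho=\sum_{k\ge0}\frac{\langle T^{2k+1}\rangle-\langle T^{2k+3}\rangle}{2k+1}. \tag{18}$$

The terms are rational functions of $\delta$ and $r$, generated by (14).

For $r=0$, $\chi_0$ is even and $\chi_*$ is odd. Put $c_n=4n(n+1)+a$. Applying $M$ to $S^n$, $TS^n$, and $sS^n$ gives

$$\begin{aligned}
c_n\langle S^n\rangle_0&=[(2n+1)(2n+2)+a]\langle S^{n+1}\rangle_0,\\
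c_n\langle TS^n\rangle&=[(2n+2)(2n+3)+a]\langle TS^{n+1}\rangle,\\
c_n\langle sS^n\rangle&=[(2n+1)(2n+2)+a]\langle sS^{n+1}\rangle+(4n+2)\langle TS^n\rangle .
\end{aligned}$$

The first two sequences are positive, and $S^n$ concentrates at $s=0$. The nonzero numbers $\chi_0(0)$ and $\chi_*'(0)$ are therefore positive, and $\langle sS^n\rangle/\langle TS^n\rangle\to1$. Iterating the third relation then gives

$$\rho(\delta,0)=\frac{\delta^2}{1+\delta^2}\sum_{n\ge1}\frac{2n+1}{2n^2+2n+3\delta^2}\prod_{j=2}^n\frac{2j^2-j+3\delta^2}{2j^2+j+3\delta^2}>0. \tag{19}$$

This is the series of Popp *et al.*, and at $r=0$ the condition $\Delta=0$ is exactly their Eq. (43) [9]. Equation (17) extends their line to moving holes.

The precise form of (iii) is as follows. *The eigenvalue zero has multiplicity three, counted as a zero of the Evans function, if $\Delta\neq0$, and at least four if $\Delta=0$. If $\Delta>0$, the hole has a real positive eigenvalue.* For $r\neq0$, the last statement assumes that the holes between $0$ and $r$ have linearly stable wings. For $r=0$ it needs no assumption.

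The proof uses the standard parity argument [13]. For small $\Lambda$, let $\psi_1^\pm,\psi_2^\pm$ span the solutions whose exponents at $\pm\infty$ continue the roots $0$ and $\mp2$ of (10). They are analytic in $\Lambda$ and decay for $\Lambda>0$. They can be normalized so that

$$\psi_1^\pm=e_1+\Lambda w_1^\pm+O(\Lambda^2),\qquad\psi_2^\pm=e_*+\Lambda e_3+\Lambda^2w_2^\pm+O(\Lambda^3),$$

where $Lw_1^\pm=(1-i\alpha)e_1$ and $Lw_2^\pm=(1-i\alpha)e_3$.

The Evans function $D(\Lambda)$ is the determinant of the data $(u,\phi,u',\phi')$ of $\psi_1^-,\psi_2^-,\psi_1^+,\psi_2^+$ at $s=0$. Subtract the first two columns from the last two. In the coordinates (13), the mismatch of $w_1$ is $(E/3\delta,\,0)$, and the second component of that of $w_2$ is $-\Delta$. Thus

$$D(\Lambda)=C\Delta\Lambda^3+O(\Lambda^4), \tag{20}$$

with $C$ nonzero and continuous in $r$. This proves the statement on multiplicity.

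The sign of $C$ can be found at $r=0$. There $h=u'$ and $J=-\phi$ at $s=0$, and the data of $e_1$ and $e_*$ are $(0,0,0,1)$ and $(6,0,0,0)$. Equation (13) gives $C=E/[\delta^2\chi_0(0)\chi_*'(0)]$. Hence $C>0$ for all $|r|<1/6$.

The function $D$ extends continuously to all $\Lambda>0$ if (9) has no root $\nu=ik$ with $k$ real. This holds for stable wings, and it always holds at $r=0$. Indeed, $k=0$ would require $\Lambda[(1+\alpha^2)\Lambda+2N]=0$. For $k\neq0$, the imaginary part of (9) forces $\alpha\Lambda=-3\delta$, and the real part is then

$$(k^2+\Lambda)^2+2(2-\delta^2)(k^2+\Lambda)-9\delta^2-4\delta^2k^2 .$$

The condition $N>0$ now reads $(2-\delta^2)\Lambda>9\delta^2$, which also implies $\Lambda>2\delta^2$. The real part is therefore positive.

For large $\Lambda$, multiply the eigenvalue equation by $\bar w$, integrate, and take the real part. The terms $-\int(|w'|^2+\Lambda|w|^2)$ dominate, so $D\neq0$ there, uniformly in $r$. The same estimate excludes decaying solutions on $s\ge0$ with $(1-\theta)w(0)=\theta w'(0)$ for $0\le\theta\le1$, because the boundary term is nonpositive.

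Let $\Phi$ be the real $2\times2$ matrix of the values of $\psi_1^+,\psi_2^+$ at $s=0$, and $\Phi'$ that of their derivatives. Then $\det[(1-\theta)\Phi-\theta\Phi']$ never vanishes, so $\det\Phi\,\det\Phi'>0$. At $r=0$ we may take $\psi_1^-(s)=-\psi_1^+(-s)$ and $\psi_2^-(s)=\psi_2^+(-s)$, which gives $D=-4\det\Phi\,\det\Phi'<0$. By continuity in $r$, $D<0$ at large $\Lambda$ for the moving holes too. If $\Delta>0$, Eq. (20) forces $D$ to vanish at some $\Lambda>0$. This proves (iii).

Throughout the error box of Ref. [3], one has $\delta^2<1/3$ and $\alpha\delta\ge|\delta|$, so that $E>N>2$. At $r=0$, Eqs. (17) and (19) then give $\Delta>NE/(3\delta^2)-4>0$. The standing hole is therefore unstable. So are all sufficiently slow holes, since the sign change of $D$ persists. We have not evaluated (18) for the particular moving holes of that experiment.

We finally restore the quintic term, which requires $\langle G[\tilde dI^2W]\rangle$. Put

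$$c=1-r^2+y^2,\qquad\mu=\langle XI\rangle,\qquad Y=\langle XIS\rangle,\qquad R=\langle I^2S\rangle .$$

We use $S=c+2rX-I$, $X^2=I-y^2$, and $ay^2=24r^2$. The relations $\langle Mg\rangle=0$ for $g=X,\ I,\ XI,\ I^2$ give, in turn,

$$\begin{aligned}
&\langle XS\rangle=\delta^2\mu,\qquad\mu=\frac{Z^2-4r^2}{(1+\delta^2)Z},\\
&\langle I^2\rangle=2r\mu,\qquad\langle IS\rangle=0,\\
&Y=4r^2\mu+\frac{2a(1-r^2)}{20+a}\,\mu,\\
&a\langle I^3\rangle=8rY+64r^3\mu+30R .
\end{aligned}$$

The expression for $S$ also implies $\langle I^3\rangle=(4rc+8r^3)\mu-2rY-R$. Eliminating $\langle I^3\rangle$ leaves $(30+a)R=32r(Y-4r^2\mu)$, that is,

$$R=\frac{32\,\delta^2\,r(1-r^2)\,\mu}{(5+\delta^2)(10+3\delta^2)} .$$

By the definition of $G$,

$$\langle G[\tilde dI^2W]\rangle=5R\,{\rm Re}\,\tilde d+\big(2\delta\langle I^3\rangle-4yY\big)\,{\rm Im}\,\tilde d .$$

The last parenthesis equals $(5-\delta^2)R/\delta$. Therefore

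$$\langle G[\tilde dI^2W]\rangle=\frac{b^4R\,\zeta}{\delta(1+\alpha^2)\kappa^2},\qquad\zeta={\rm Im}\big[(5-\delta^2+5i\delta)(1-i\alpha)d\big]. \tag{21}$$

The combination $\zeta$ does not depend on the velocity.

Take $d=\eta d_0$ with $\zeta(d_0)\neq0$, and a hole with $0<|r|<1/6$, so that $R\neq0$. Solve $g_0=0$ for $\Omega(v,\eta)$. The remaining component $g_*$ vanishes identically at $\eta=0$ by (ii). Its $\eta$-derivative is nonzero by (16) and (21). For small $\eta\neq0$, there is thus *no* uniformly moving solution near this hole. When $\zeta=0$, the first-order obstruction vanishes for all these velocities at once.

Instead of moving uniformly, the hole drifts along the family. We adopt the adiabatic expansion of Ref. [9], in which $r$ varies at a rate of order $d$ and $w$ remains tempered. At first order, Eq. (5) reads

$$\frac{(1-i\alpha)\,\dot r\,e_3}{(1+\alpha^2)\kappa^2}=Lw+\tilde dI^2W+(1-i\alpha)(\lambda_1e_1+\lambda_2e_2),$$

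where the real constants $\lambda_{1,2}$ account for shifts of frequency and velocity. Applying $\langle G[\cdot]\rangle$ removes $w$, $\lambda_1$, and $\lambda_2$. Since $b^4(Z^2-4r^2)=A_{\rm L}^2A_{\rm R}^2$, we obtain, for $\Delta\neq0$,

$$\dot r=-\frac{32\,\delta\,A_{\rm L}^2A_{\rm R}^2\;r(1-r^2)}{(1+\delta^2)(5+\delta^2)(10+3\delta^2)\,Z\,\Delta}\;\zeta . \tag{22}$$

Unlike the preceding results, (22) is the leading term of a formal expansion whose remainder we do not estimate. Every factor other than $\zeta$ is supplied to leading order by (i), so the drift of one stable hole measures $\zeta$. This completes (iv).

Two earlier results provide independent checks of (22) for real $d$ and $r\to0$. In the Schrödinger limit $\beta\sim\alpha^2\to\infty$ with $\alpha>0$, one has $\alpha\delta\to-2/3$, $N\simeq2\alpha/\beta$, and $\rho\to0$. Then

$$\frac{\dot r}r=\frac{16}{15}\,\frac{d}{8/3-3\alpha^4/(2\beta^2)},$$

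which is the corresponding limit of Eq. (19) of Ref. [8].

The simulations of Ref. [9] found that stable holes accelerate for $d>0$ and slow down for $d<0$. In our formula, $\delta\zeta/d=\delta^2(5+\alpha\delta)-5\alpha\delta$. This is positive when $\alpha\delta\le0$, because $\alpha\delta>-2/3$. When $\alpha\delta>0$, the conditions $\Delta<0$ and $\rho>0$ imply $14\delta^2>E^2\ge24\alpha\delta$, and it is again positive. The observed sign rule thus follows for slow holes wherever $\Delta<0$.

In summary, the coefficients of the CGLE are explicit functions of the properties of its Bekki-Nozaki holes. Two holes determine all of them, and a measured acceleration adds one quintic combination. The identification of the holes is supported by a local uniqueness theorem and can be tested without calibration through (7) and (8). These results concern isolated holes, and we have analyzed no new data. Uniqueness does not exclude the time-dependent structures discussed in Ref. [5], and $\Delta<0$ does not by itself prove stability, since oscillatory modes are not excluded. Applying (7) and (8) to existing records of hydrothermal waves would be a natural next step.

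---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002); see Sec. II C for the similarity transformation.

[2] H. U. Voss, P. Kolodner, M. Abel, and J. Kurths, Phys. Rev. Lett. **83**, 3422 (1999).

[3] J. Burguete, H. Chaté, F. Daviaud, and N. Mukolobwiez, Phys. Rev. Lett. **82**, 3252 (1999).

[4] N. Bekki and K. Nozaki, Phys. Lett. A **110**, 133 (1985).

[5] M. van Hecke, Physica D **174**, 134 (2003); arXiv:cond-mat/0110068.

[6] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[7] A. Doelman, Physica D **97**, 398 (1996).

[8] O. Stiller, S. Popp, and L. Kramer, Physica D **84**, 424 (1995); equation numbers refer to arXiv:patt-sol/9409003.

[9] S. Popp, O. Stiller, I. Aranson, and L. Kramer, Physica D **84**, 398 (1995); equation numbers refer to arXiv:patt-sol/9409002.

[10] H. Chaté and P. Manneville, Phys. Lett. A **171**, 183 (1992).

[11] J. Lega and S. Fauve, Physica D **102**, 234 (1997).

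[12] T. Kapitula and J. Rubin, Nonlinearity **13**, 77 (2000); see also the discussion in M. Beck, T. T. Nguyen, B. Sandstede, and K. Zumbrun, arXiv:1307.6957.

[13] R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A **340**, 47 (1992); B. Sandstede, in *Handbook of Dynamical Systems*, Vol. 2 (Elsevier, 2002), p. 983.
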